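\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{condition}[theorem]{Condition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title[Double covers of K3 surfaces]{The classification of smooth double covers of K3 surfaces: a short proof and a correction}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{K3 surfaces, double covers, even sets, Arf invariant}

\begin{abstract}
We give a short proof of Garbagnati's lattice theoretic characterization of the K3 surfaces of Picard number $n$ having a smooth double cover branched along $n-1$ rational curves and one curve of genus $n-4\geq 2$. We also show that the existence part of her theorem must be corrected: exactly eleven of her sixteen lattices occur, and the surfaces exist for $6\leq n\leq 13$ but not for $n=14,15,16$. The bound comes from one character sum on the K3 lattice modulo $2$, and all eleven lattices are found on one Kummer surface. We also reprove her classification of the branch loci, adding a hypothesis which is needed in genus $1$.
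\end{abstract}

\maketitle

\section{Introduction}

The sixteen exceptional curves of a Kummer surface form the branch locus of a double cover. Nikulin \cite{NikKummer} showed that when disjoint rational curves on a K3 surface have this property, there are $8$ or $16$ of them. Garbagnati \cite{G} studied arbitrary smooth double covers $f:X\to Y$ of a K3 surface $Y$. The branch locus then consists of disjoint smooth curves $C,R_1,\ldots,R_{n-1}$, where we take $C$ of maximal genus. She classified their numerical types in \cite[Theorem 3.1]{G}. In particular, if $g(C)>1$, then the $R_i$ are rational and $g(C)=n+4h$ with $h\in\Z$.

Our main subject is \cite[Theorem 5.8]{G}, on the case $h=-1$, $\rho(Y)=n$. It makes two assertions: that $Y$ has such a cover if and only if $NS(Y)$ lies in a list $\cL$ of sixteen lattices $L_n^{(r)}$, and that such surfaces exist for all $6\leq n\leq 16$. In Theorem \ref{thm:main} we prove the first assertion as it stands. \emph{The second is false for $n=14,15,16$}, and we replace it by a sharp statement. The lattices which occur are exactly
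\[
L_n^{(1)}\ (6\leq n\leq 11),\qquad L_n^{(2)}\ (9\leq n\leq 12),\qquad L_{13}^{(4)}.
\]
The other five members of $\cL$ are not N\'eron--Severi groups of K3 surfaces. Remark \ref{rem:error} locates the gap in \cite{G} and confirms the first excluded case by an independent computation. All references to \cite{G} are to the arXiv version; we have not compared it with the full journal text.

The proof in \cite{G} uses the discriminant groups of the lattices, the classification of the lattices spanned by disjoint rational curves, Nikulin's results on primitive embeddings and on $2$-elementary lattices, and projective models for each index $r$. Ours needs none of these. It rests on three observations about the class $d=(C-\sum R_i)/2$. A character sum shows that any eleven of the $R_i$ are linearly dependent modulo $2$, which bounds $n$ (Proposition \ref{prop:bound}). The integrality of $x^2-xd$ determines the N\'eron--Severi group (Proposition \ref{prop:NS}). Finally, the largest configuration is visible on the Kummer surface of a product, and the others are obtained by omitting curves (Proposition \ref{prop:existence}). The passage from the lattice back to the curves (Proposition \ref{prop:curves}) is a uniform version of the argument in \cite{G}, from which we also take the class $d$ and the lattices $L_n^{(r)}$.

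The use of binary codes for sets of nodes is due to Beauville \cite{B}; see Peters \cite{P} for K3 surfaces. Proposition \ref{prop:bound} improves Beauville's inequality by one in our situation, through the classical computation of an Arf invariant from a Lagrangian subspace. The case $h=-2$ is that of Todorov surfaces, classified by Morrison \cite{MoTodorov} using codes and Nikulin's embedding theory. With these tools Catanese \cite[Part 1]{Cat} classified the nodal K3 surfaces of every degree. That much longer classification overlaps with the lattice theoretic part of our result, and it is organized by the same idea of omitting nodes from a maximal configuration. We do not use its results.

In Section \ref{sec:branch} we reprove \cite[Theorem 3.1]{G}. Its description of $X$ as a base change for $g(C)=1$ needs an extra hypothesis, as Remark \ref{rem:genus1} shows. The proof of the main theorem, in Section \ref{sec:main}, does not depend on Section \ref{sec:branch}.

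\section{Preliminaries}

We collect here the standard facts that we use. All surfaces are complex and projective.

\subsection{K3 surfaces}\label{subsec:K3}
For a K3 surface $Y$, the lattice $H^2(Y,\Z)$ is isometric to the even unimodular lattice $\Lambda=U^{3}\oplus E_8(-1)^{2}$ of rank $22$, and $NS(Y)=\mathrm{Pic}(Y)$ is primitive in it. A smooth curve of genus $g$ has square $2g-2$, and an irreducible curve of negative square is smooth and rational. Moreover:
\begin{itemize}
\item[(A)] Every primitive sublattice of $\Lambda$ of signature $(1,m)$ is isometric to the N\'eron--Severi group of a K3 surface. This follows from the surjectivity of the period map, see \cite[Corollary 1.9]{Mo}.
\item[(B)] A class of positive square in $NS(Y)$ is sent to a nef class by some isometry of $NS(Y)$, see \cite[Chapter 8, Section 2]{H}. If $r\in NS(Y)$ and $r^2=-2$, then $r$ or $-r$ is effective, by Riemann--Roch.
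\item[(C)] If $c$ is nef and $c^2>0$, then either $|c|$ contains a smooth irreducible curve, or there is $e\in NS(Y)$ with $e^2=0$ and $ec=1$. See \cite{SD} or \cite[Chapter 2, Section 3]{H}.
\end{itemize}

Throughout, $W$ is the Kummer surface of a product of two elliptic curves. It contains sixteen disjoint rational curves $R_{ij}$, $1\leq i,j\leq 4$. The two projections induce elliptic fibrations, with fiber classes $F$ and $F'$, each having four fibers of type $I_0^*$. Writing $G_i$ and $G_j'$ for their double components, we have
\begin{equation}\label{eq:Kummer}
\begin{gathered}
F\sim 2G_i+\sum_j R_{ij},\qquad F'\sim 2G'_j+\sum_i R_{ij},\\
F^2=F'^2=FR_{ij}=F'R_{ij}=0,\qquad FF'=2.
\end{gathered}
\end{equation}

\subsection{Double covers}
Smooth connected double covers $f:X\to Y$ of a K3 surface correspond to nonempty smooth curves $B\subset Y$ with $B\sim 2L$ for some $L\in NS(Y)$. By \cite[Chapter V, Section 22]{BHPV},
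\begin{equation}\label{eq:invariants}
\begin{gathered}
K_X\sim f^*L,\qquad \chi(X)=4+\tfrac12L^2,\qquad c_1^2(X)=2L^2,\qquad c_2(X)=48+4L^2,\\
p_g(X)=1+h^0(L),\qquad q(X)=h^0(L)-2-\tfrac12L^2.
\end{gathered}
\end{equation}
If the components $B_j$ of $B$ have genera $g_j$, then $L^2=\frac12\sum(g_j-1)$.

\begin{proposition}\label{prop:minimal}
Contracting the rational ramification curves of $f$ gives a smooth minimal surface $X_{min}$. The sum of the other ramification curves is a nef canonical divisor on $X_{min}$.
\end{proposition}
\begin{proof}
Write $f^*B_j=2\widetilde B_j$. The $\widetilde B_j$ are disjoint, $\widetilde B_j^2=g_j-1$, and $K_X\sim\sum\widetilde B_j$ by the Hurwitz formula. So the rational ones are $(-1)$-curves. After they are contracted, the canonical divisor is a sum of irreducible curves of nonnegative square, hence nef.
\end{proof}

\subsection{Even sets of rational curves}
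Let $R_1,\ldots,R_m$ be disjoint smooth rational curves on a K3 surface $Y$. A set $I\subset\{1,\ldots,m\}$ is \emph{even} if $R_I:=\sum_{i\in I}R_i$ lies in $2NS(Y)$. Under symmetric difference the even sets form a vector space $\cE$, the kernel of the map $\F_2^m\to\Lambda/2\Lambda$, $I\mapsto R_I$. The following is well known \cite{NikKummer,B,P}.

\begin{proposition}\label{prop:even}
\begin{itemize}
\item[(i)] A nonempty even set has $8$ or $16$ elements. For the associated cover, $X_{min}$ is a K3 surface or an Abelian surface, respectively.
\item[(ii)] If a $t$-dimensional subspace of $\cE$ has no member with $16$ elements, then the union of its members has $16-2^{4-t}$ elements. In particular $t\leq 4$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) By Proposition \ref{prop:minimal} the canonical bundle of $X_{min}$ is trivial. So $X_{min}$ is K3 or Abelian, and $\chi(X)=4-|I|/4$ is $2$ or $0$ accordingly.

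(ii) The cardinalities of the members add up to $8(2^t-1)$, and each element of the union lies in exactly $2^{t-1}$ members.
\end{proof}

\section{The admissible branch loci}\label{sec:branch}

The next statement is \cite[Theorem 3.1]{G} with two changes in genus $1$: the hypothesis $(*)$ is added, and the fiber product is normalized.

\begin{theorem}\label{thm:branch}
Let $f:X\to Y$ be a smooth double cover of a K3 surface, whose branch curve $B\sim 2L$ has components $C,R_1,\ldots,R_{n-1}$ with $g(C)\geq g(R_i)$. The invariants of $X$ are given by \eqref{eq:invariants} and its minimal model by Proposition \ref{prop:minimal}. Moreover:
\begin{itemize}
\item If $g(C)=0$, then either $n=8$ and $X_{min}$ is a K3 surface, or $n=16$ and $X_{min}$ is Abelian.
\item If $g(C)=1$ and exactly $k$ branch curves have genus $1$, then $L^2=(k-n)/2$, $n-k\in\{0,4,8,12,16\}$, the Kodaira dimension of $X$ is $1$, and $X_{min}$ has
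\[c_1^2=0,\qquad \chi=4-(n-k)/4,\qquad c_2=48-3(n-k).\]
Let $Y\to\PP^1$ be the genus $1$ fibration defined by $|C|$, and suppose that
\begin{equation}\tag{$*$}
\text{the preimage in $X$ of a general fiber is disconnected.}
\end{equation}
Then $b=k+(n-k)/4$ is even, $X$ is the normalization of $Y\times_{\PP^1}A$ for a double cover $A\to\PP^1$ with $b$ branch points, and $X\to A$ is a genus $1$ fibration.
\item If $g(C)>1$, then the $R_i$ are rational, $n\leq 17$, $\rho(Y)\geq n$, and $g(C)=n+4h$, $L^2=2h$ for an integer $h\geq-3$. The surface $X$ is of general type, and $X_{min}$ has
\[c_1^2=g(C)-1,\qquad \chi=4+h,\qquad c_2=48+8h-(n-1).\]
\end{itemize}
\end{theorem}
\begin{proof}
The case $g(C)=0$ is Proposition \ref{prop:even}(i).

We next recall why $Y$ cannot contain $17$ disjoint smooth rational curves. They would span a totally isotropic subspace of $\Lambda/2\Lambda$, so $\dim\cE\geq17-11=6$. At most one even set would have $16$ elements, since the sum of two such sets has $2$ elements. A hyperplane of $\cE$ avoiding it contradicts Proposition \ref{prop:even}(ii).

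If $g(C)=1$, then $L^2=(k-n)/2$ is even and $n-k\leq16$. The canonical divisor of $X_{min}$ is nef, effective, nonzero and of square $0$, so the Kodaira dimension is $1$.

If $g(C)>1$, the Hodge index theorem gives $R_i^2<0$. So the $R_i$ are rational, $n\leq17$, and the $n$ branch curves are independent in $NS(Y)$. The even integer $L^2=(g(C)-n)/2$ is at least $-15/2$, so it equals $2h$ with $h\geq -3$. The canonical divisor of $X_{min}$ is nef of square $g(C)-1>0$, so $X$ is of general type. In both cases $\chi$ is given by \eqref{eq:invariants}, and $c_2$ by Noether's formula.

Finally, let $g(C)=1$ and assume $(*)$. In the Stein factorization $X\to A\to\PP^1$, the second map has degree $2$ and the first has general fiber of genus $1$. The map $X\to Y\times_{\PP^1}A$ is finite and birational, so it is the normalization. Hence $B$ consists of the components of odd multiplicity of the fibers over the branch points of $A\to\PP^1$. Since $B$ is smooth and $Y$ has no multiple fibers, each of these fibers is smooth or of Kodaira type $I_\nu^*$, $IV^*$, $III^*$ or $II^*$. Each of the starred types has exactly four components of odd multiplicity. So $A\to\PP^1$ has $k+(n-k)/4$ branch points, and this number is even.
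\end{proof}

\begin{rem}\label{rem:genus1}
The hypothesis $(*)$ cannot be dropped. On $W$, take a smooth curve $C\in|F|$ and set
\[B=C+R_{13}+R_{14}+\sum_{i=2}^4(R_{i1}+R_{i2}).\]
Modulo $2NS(W)$ we have $B\equiv F+\sum_jR_{1j}+\sum_iR_{i1}+\sum_iR_{i2}\equiv 2F+2F'\equiv0$, by \eqref{eq:Kummer}. So $B$ is the branch curve of a smooth double cover with $n=9$ and $k=1$. Here $k+(n-k)/4=3$ is odd, contrary to \cite[Theorem 3.1]{G}.
\end{rem}

\section{The case $g(C)>1$, $h=-1$}\label{sec:main}

We now classify the surfaces which satisfy \cite[Condition 5.1]{G}, that is:

\begin{condition}\label{cond}
The K3 surface $Y$ has Picard number $n\geq6$, and it has a smooth double cover whose branch curve is the disjoint union of a curve $C$ of genus $n-4$ and rational curves $R_1,\ldots,R_{n-1}$.
\end{condition}

We first bound $n$, then compute $NS(Y)$, and finally prove existence.

\subsection{The number of rational curves}

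\begin{definition}
A \emph{star} on a K3 surface $Y$ consists of $m\geq5$ disjoint smooth rational curves $R_1,\ldots,R_m$ and a class $d\in NS(Y)$ with $d^2=-2$ and $dR_i=1$ for all $i$. Its \emph{type} is $(m,t)$, where $t=\dim\cE$. Its \emph{lattice} $S$ is the intersection of $NS(Y)$ with the $\Q$-span of $d,R_1,\ldots,R_m$.
\end{definition}

The class $c=2d+\sum R_i$ satisfies
\begin{equation}\label{eq:c}
cR_i=0,\qquad cd=m-4,\qquad c^2=2(m-4)>0.
\end{equation}
So $S$ is a primitive sublattice of $\Lambda$ of signature $(1,m)$. If $Y$ satisfies Condition \ref{cond}, then $d=(C-\sum R_i)/2$ and the $R_i$ form a star with $m=n-1$ and $S=NS(Y)$.

\begin{proposition}\label{prop:bound}
Every star satisfies $m\leq 10+t$ and $m\leq12$. Its type is therefore one of the following:
\[t=0,\ \ 5\leq m\leq10;\qquad\quad t=1,\ \ 8\leq m\leq 11;\qquad\quad t=2,\ \ m=12.\]
\end{proposition}
\begin{proof}
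For an even lattice $M$, put $Q(x)=x^2/2 \bmod 2$ and
\[\Sigma(M)=\sum_{x\in M/2M}(-1)^{Q(x)}.\]
This integer is multiplicative in orthogonal sums, and $\Sigma(U)=2$. Hence
\[\Sigma(\Lambda)=8\,\Sigma(E_8(-1))^2\geq0.\]

Suppose that $m-t\geq11$. Then eleven of the $R_i$ span an $11$-dimensional subspace $N$ of $\Lambda/2\Lambda$. We have $N\subset N^\perp$, and so $N=N^\perp$, because $\Lambda$ is unimodular of rank $22$. For $w=R_I\in N$, both $Q(w)$ and $dw$ equal $|I|$ modulo $2$. Thus
\[Q(x+w)=Q(x)+(x+d)w\qquad\text{for all }x\in\Lambda/2\Lambda,\ w\in N.\]
A coset $x+N$ therefore contributes $0$ to $\Sigma(\Lambda)$ unless $x+d\in N^\perp=N$. On the one remaining coset, $d+N$, the function $Q$ is constant, equal to $Q(d)=1$. So $\Sigma(\Lambda)=-2^{11}$, a contradiction. This proves $m\leq10+t$.

If $m\geq13$, keep only thirteen curves. The resulting star has $t\geq3$, so by Proposition \ref{prop:even}(ii) its even sets involve at least fourteen curves, which is absurd. Hence $m\leq12$. The list of types now follows from $16-2^{4-t}\leq m\leq 10+t$.
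\end{proof}

\subsection{The N\'eron--Severi group}
As in \cite{G}, let $L_n^{(1)}$ be the lattice with basis $d,r_1,\ldots,r_{n-1}$, where $d^2=r_i^2=-2$, $dr_i=1$, and $r_ir_j=0$ for $i\neq j$. Put
\begin{gather*}
I_1=\{1,\ldots,8\},\qquad I_2=\{5,\ldots,12\},\\
I_3=\{1,2,5,6,9,10,13,14\},\qquad I_4=\{1,3,5,7,9,11,13,15\}.
\end{gather*}
Membership in these sets identifies $\{1,\ldots,15\}$ with $\F_2^4\setminus\{0\}$, so each of their nonzero sums has $8$ elements. When $I_1,\ldots,I_t\subset\{1,\ldots,n-1\}$, the lattice $L_n^{(2^t)}$ is obtained from $L_n^{(1)}$ by adjoining $\frac12\sum_{i\in I_j}r_i$ for $j=1,\ldots,t$.

\begin{definition}
Let $\cL_0$ consist of the eleven lattices
\[L_n^{(1)}\ (6\leq n\leq 11),\qquad L_n^{(2)}\ (9\leq n\leq12),\qquad L_{13}^{(4)}.\]
The list $\cL$ of \cite[Definition 5.7]{G} consists of these together with
\[L_{12}^{(1)},\qquad L_{13}^{(2)},\qquad L_{14}^{(4)},\qquad L_{15}^{(8)},\qquad L_{16}^{(16)}.\]
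\end{definition}

No two members of $\cL$ are isometric, since they differ in rank or in determinant.

\begin{proposition}\label{prop:NS}
The lattice $S$ of a star of type $(m,t)$ is isometric to $L_{m+1}^{(2^t)}$. In particular it belongs to $\cL_0$.
\end{proposition}
\begin{proof}
Let $x=ad+\sum\beta_iR_i\in S$, with $a,\beta_i\in\Q$. The numbers $u_i=xR_i=a-2\beta_i$ are integers, and $2x=ac-\sum u_iR_i$. By \eqref{eq:c},
\[2(x^2-xd)=(m-4)\,a(a-1)-\sum u_i(u_i-1),\]
so $(m-4)\,a(a-1)$ is an even integer. If $a$ has denominator $s$ in lowest terms, then $a(a-1)$ has denominator $s^2$. Since $1\leq m-4\leq8$, either $s=1$, or $s=2$ and $m=12$. In the latter case $ac-2ad=a\sum R_i$ lies in $NS(Y)$. The twelve curves then form an even set, contrary to Proposition \ref{prop:even}(i).

So $a\in\Z$ and $2\beta_i\in\Z$. This shows that $S$ is generated by $d$, the $R_i$, and the classes $R_I/2$ with $I\in\cE$. Now $t\leq2$, every nonempty even set has $8$ elements, and so two distinct nonempty even sets have $4$ elements in common. After renumbering the curves, $I_1,\ldots,I_t$ is a basis of $\cE$.
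\end{proof}

\subsection{Existence and classification}

\begin{theorem}\label{thm:main}
For a K3 surface $Y$ the following are equivalent:
\begin{itemize}
\item[(1)] $Y$ satisfies Condition \ref{cond};
\item[(2)] $NS(Y)$ is isometric to a member of $\cL_0$;
\item[(3)] $NS(Y)$ is isometric to a member of $\cL$.
\end{itemize}
Every member of $\cL_0$ is the N\'eron--Severi group of a K3 surface, and no other member of $\cL$ is. In particular, surfaces satisfying Condition \ref{cond} exist if and only if $6\leq n\leq 13$.
\end{theorem}

Proposition \ref{prop:NS} gives (1)$\Rightarrow$(2), and (2)$\Rightarrow$(3) is trivial. The next proposition is (3)$\Rightarrow$(1); the resulting equivalence of (2) and (3) excludes the five lattices of $\cL\setminus\cL_0$. Proposition \ref{prop:existence} then completes the proof.

\begin{proposition}\label{prop:curves}
If $NS(Y)\simeq L_n^{(2^t)}\in\cL$, then $Y$ satisfies Condition \ref{cond}.
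\end{proposition}
\begin{proof}
By (B) we may choose the isometry so that $c=2d+\sum r_i$ is nef. Every class has the form $x=ad+\sum\beta_ir_i$, where $a\in\Z$, $\beta_i\in\frac12\Z$, and the number of nonintegral $\beta_i$ is $0$ or $8$. As in \eqref{eq:c}, we have $xc=a(n-5)$.

If $xc=0$ and $x^2=-2$, then $a=0$ and $\sum\beta_i^2=1$, so $x=\pm r_j$ for some $j$. By (B) there is an effective divisor $R_i$ of class $\pm r_i$. Each of its components is orthogonal to the nef class $c$. By the Hodge index theorem it is a smooth rational curve, and so it has the class of some $R_j$. As these classes are linearly independent, $R_i$ is itself a smooth rational curve.

If $xc=1$, then $n=6$, $a=1$ and all $\beta_i$ are integers, so
\[x^2=-2-2\sum\beta_i(\beta_i-1)<0.\]
By (C), the system $|c|$ therefore contains a smooth irreducible curve $C$. Its genus is $c^2/2+1=n-4$. The curves $C,R_1,\ldots,R_{n-1}$ are pairwise orthogonal, hence disjoint. Their sum is congruent to $c-\sum r_i=2d$ modulo $2NS(Y)$, so it is the branch curve of a smooth double cover.
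\end{proof}

\begin{proposition}\label{prop:existence}
Every member of $\cL_0$ is the N\'eron--Severi group of a K3 surface.
\end{proposition}
\begin{proof}
By (A) and Proposition \ref{prop:NS}, it suffices to find a star of each type listed in Proposition \ref{prop:bound}. On $W$, take the twelve curves $R_{ij}$ with $i\leq3$, arranged in three rows of four, and the class
\[d=G_1+G_2+G_3-F+2F'=\frac12\Big(F+4F'-\sum_{i=1}^3\sum_{j=1}^4R_{ij}\Big).\]
By \eqref{eq:Kummer}, $d^2=(16-24)/4=-2$ and $dR_{ij}=1$ for $i\leq3$. This is a star, necessarily of type $(12,2)$. The union of any two rows is even, by \eqref{eq:Kummer}, so these three unions are all the nonempty even sets.

Now keep $d$ and only $m$ of the curves. For $5\leq m\leq 10$ we can keep at most one complete row, which gives $t=0$. For $8\leq m\leq11$ we can keep exactly two complete rows, which gives $t=1$.
\end{proof}

The class $d$ on $W$ is not new. It comes from the odd theta divisor of a polarization of type $(1,4)$, which has odd multiplicity at twelve points of order at most two; see Bor\'owka and Ortega \cite{BO}.

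\begin{rem}\label{rem:error}
In the proof of \cite[Proposition 5.9]{G}, a primitive embedding of $L_{12}^{(1)}$ in $\Lambda$ is deduced from \cite[Theorem 1.14.4]{NikForms}. The other four excluded lattices are treated by analogy. For all five, the $2$-part of the discriminant group has length exactly $22-n$. In this boundary case the existence criterion \cite[Theorem 1.12.2]{NikForms} includes a further $2$-adic condition, which is not checked in \cite{G}.

Here is an independent check for $L_{12}^{(1)}$. Its discriminant group is $(\Z/2\Z)^{10}\times\Z/7\Z$. The $2$-part is generated by the classes $(r_i+r_j)/2$, and the discriminant form takes integer values on it. The $7$-part is generated by $c/7$, of square $2/7$. The orthogonal complement of a primitive embedding would thus be $T(2)$, with $T$ even of signature $(2,8)$ and determinant $7$. Since $2-8\equiv2\bmod 8$, Milgram's formula shows that $T$ has the same discriminant form as $\left(\begin{smallmatrix}2&1\\1&4\end{smallmatrix}\right)$, namely $\langle2/7\rangle$. As $2$ is a square modulo $7$, this is also the $7$-part of the discriminant form of $T(2)$. But that part must be $\langle-2/7\rangle$, and $-1$ is not a square modulo $7$.
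\end{rem}

\section{A remark on the other odd values of $h$}

The bound of Proposition \ref{prop:bound} also restricts the last case of Theorem \ref{thm:branch}, with no assumption on the Picard number.

\begin{corollary}
If a smooth double cover of a K3 surface has $g(C)=n+4h>1$ with $h$ odd, then $n\leq13$. In particular $h=-3$ does not occur.
\end{corollary}
\begin{proof}
The class $d=(C-\sum R_i)/2$ satisfies $dR_i=1$ and $d^2=2h$. The proof of Proposition \ref{prop:bound} uses $d^2$ only through $Q(d)=1$, so it gives $n-1\leq12$. For $h=-3$ this would force $g(C)\leq1$.
\end{proof}

Consequently the existence statement for $n=16$ in \cite[Proposition 6.2]{G} also fails when $h$ is odd.

\end{document}
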